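\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Functions holomorphic along two transversal discs]{Functions holomorphic along two transversal discs through each point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a function on a complex surface is holomorphic as soon as
every point lies on two transversal holomorphic discs along which the
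function is holomorphic. The discs and their sizes may depend on the point
in a completely arbitrary way, and the function is not assumed to be
bounded or measurable. Thus Hartogs' theorem in two variables, and its
curvilinear version due to Chirka, require no foliation at all. The same
holds in every dimension for two transversal germs of hypersurfaces. For
$n$ discs in dimension $n\ge 3$, the statement is true for continuous
functions and false for bounded ones.
\end{abstract}

\maketitle

\section{Introduction and main theorems}

For $x\in\CC^n$, let $|x|$ be the maximum norm and $\|x\|$ the Euclidean
norm. We write $P(x;r)$ and $B(x;r)$ for the open polydisc and the open ball
of center $x$ and radius $r$, and $\Delta(a;r)$ for an open disc in $\CC$.
The center is omitted when it is the origin. Our starting point is the
analyticity theorem of Hartogs \cite{Hartogs06}.

\begin{theorem}[Hartogs]\label{Hartogs}
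Let $\Omega\subset\CC^n$ be open. A function $f\colon\Omega\to\CC$ whose
restriction to every complex line parallel to a coordinate axis is
holomorphic is holomorphic on $\Omega$.
\end{theorem}

We replace the coordinate lines by germs which are chosen at each point
independently of the choices made at all other points. Earlier work is
discussed in Section \ref{s:remarks}.

\begin{definition}
Let $M$ be a germ of a complex submanifold at $p\in\Omega$. A function
$f\colon\Omega\to\CC$ is \textit{holomorphic along} $M$ if its restriction
to some representative of $M$ is holomorphic. Two germs $M,N$ at $p$ are
\textit{transversal} if $T_pM+T_pN=\CC^n$.
\end{definition}

\begin{theorem}\label{main2}
Let $\Omega\subset\CC^2$ be open and let $f\colon\Omega\to\CC$ be any
function. Suppose that at every $p\in\Omega$ there are germs $M_p,N_p$ of
smooth complex curves such that
\begin{enumerate}
\item $M_p$ and $N_p$ are transversal, and
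\item $f$ is holomorphic along $M_p$ and along $N_p$.
\end{enumerate}
Then $f$ is holomorphic on $\Omega$.
\end{theorem}

Nothing is assumed about the map $p\mapsto(M_p,N_p)$. The curves may cross
each other, their directions need not be measurable in $p$, and their sizes
need not be bounded below on any open set. Two transversal $C^0$ foliations
by holomorphic curves are a very special case. The theorem has the
following form in all dimensions.

\begin{theorem}\label{mainn}
Let $\Omega\subset\CC^n$ be open, $n\ge2$, and let $f\colon\Omega\to\CC$ be
any function. If, at every point of $\Omega$, $f$ is holomorphic along two
transversal germs of smooth complex hypersurfaces, then $f$ is holomorphic
on $\Omega$.
\end{theorem}

This statement contains Theorem \ref{Hartogs}, by induction on $n$. If one
keeps to curves in dimension $n\ge3$, then some assumption on $f$ is
unavoidable. Continuity suffices, and in its presence the holomorphy along
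the curves can be weakened to a condition at their centers.

\begin{theorem}\label{cont}
Let $\Omega\subset\CC^n$ be open and let $f\colon\Omega\to\CC$ be
continuous. Suppose that for every $p\in\Omega$ there are holomorphic germs
$\gamma_1,\dots,\gamma_n\colon(\CC,0)\to(\Omega,p)$ such that
\begin{enumerate}
\item $\gamma_1'(0),\dots,\gamma_n'(0)$ are linearly independent over
$\CC$, and
\item each $f\circ\gamma_i$ has a complex derivative at $0$.
\end{enumerate}
Then $f$ is holomorphic on $\Omega$.
\end{theorem}

The theorems are sharp in the following respects.

\begin{proposition}\label{sharp}
\leavevmode
\begin{enumerate}
\item There is a nonconstant function $\CC^2\to\{0,1\}$ which is
holomorphic along infinitely many germs of smooth curves at every point.
\item For $n\ge3$ there is a nonconstant function $\CC^n\to\{0,1\}$ which
is constant on $n$ linearly independent complex lines through every point.
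\item There is a map from the unit bidisc to the Riemann sphere $\PP^1$
which is holomorphic along two transversal germs of curves at every point,
but is not meromorphic.
\end{enumerate}
\end{proposition}

\begin{remark}
The three theorems are local, so they hold on complex manifolds. Part (3)
of the proposition shows that Rothstein's theorem on separately meromorphic
functions \cite{Rothstein50}, unlike Hartogs' theorem, does not survive the
passage to arbitrary families of curves.
\end{remark}

\section{Structure of the paper, and remarks}\label{s:remarks}

Most generalizations of Hartogs' theorem retain the product structure; see
\cite{JP11}. Chirka \cite{Chirka06} extended the theorem to holomorphic
curves forming mutually transversal foliations. In the same paper he proved
a two dimensional curvilinear version of Forelli's theorem
\cite{Forelli77}, in which there is a single pencil of discs and $f$ is
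smooth at its vertex. This was carried to all dimensions by Joo, Kim and
Schmalz \cite{JKS13}, and to partial pencils by Cho and Kim \cite{CK21}.
Integral curves of holomorphic vector fields are treated in
\cite{KPS09,JKS16}, and \cite{Cho22} is a survey. In these results the
curves are leaves of foliations, and Cho and Kim point out that their method
depends on the $C^1$ regularity of the foliation. It is natural to ask how
much structure a family of curves really needs in order to detect
holomorphy. Theorem \ref{main2} answers this for Hartogs' theorem in two
variables: transversality at each point is enough. We do not treat the
single pencil of Forelli's theorem here.

The classical proof finds an open set on which $f$ is holomorphic, and then
spreads the holomorphy along the leaves by Hartogs' lemma. For arbitrary
families the second step breaks down. Ivashkovich \cite{Iv12} showed that
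extension along a sequence of curves yields in general only a pinched
domain. In the example for Proposition \ref{sharp}(3), holomorphy fails to
propagate to any point of a transversal disc, although one of the curves
passes through each of its points.

We therefore study the closed set $S$ of points near which $f$ is not
holomorphic, and show in four steps that it is empty.

\medskip
\begin{narrower}

\textbf{Step 1.} On some open piece of $S$, the given germs can be replaced
by two compact families of discs, one nearly horizontal and one nearly
vertical (Section \ref{s:leaves}).

\textbf{Step 2.} The Lagrange polynomial that interpolates $f$ on finitely
many horizontal discs could have poles where the discs collide. The vertical
discs remove these poles (Section \ref{s:interp} and Corollary
\ref{nopoles}).

\textbf{Step 3.} The set $S$ is large along the discs: each of its points
lies on a disc in which every small concentric circle meets $S$ (Section
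\ref{s:singular}).

\textbf{Step 4.} At a point where a ball touches $S$, Step 3 supplies so
many well separated discs entering the ball that the Lagrange polynomials
converge in a full neighborhood of the point (Section \ref{s:two}).

\end{narrower}
\medskip

Theorems \ref{mainn} and \ref{cont} are proved in Section \ref{s:all}, and
Proposition \ref{sharp} in Section \ref{s:examples}.

Several of our tools are classical. Baire's theorem is applied to the
singular set as in the proof of the Looman--Menchoff theorem; see
\cite{GM78}. Polynomial interpolation is a standard method for separately
holomorphic functions \cite{Siciak69,JP11}. The proof of Theorem \ref{cont}
applies the maximum principle to difference quotients, an idea familiar from
boundary H\"older estimates (cf.\ \cite{GHH82}). That theorem is a criterion
of Men'shov type. Criteria of this type in several variables were studied
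by Bondar' \cite{Bondar78}, whose paper we have not been able to consult.
We include Theorem \ref{cont} to complete the picture for curves; the main
results are Theorems \ref{main2} and \ref{mainn}.

\section{Leaves of uniform size}\label{s:leaves}

Let $f$ satisfy the hypothesis of Theorem \ref{mainn}, which for $n=2$ is
that of Theorem \ref{main2}. Let $S$ be the set of points of $\Omega$ having
no neighborhood on which $f$ is holomorphic. It is closed in $\Omega$. We
assume that $S\neq\emptyset$ and work toward a contradiction.

Fix $\eps:=1/100$, and write points as
$(z,w,u)\in\CC\times\CC\times\CC^{n-2}$. The coordinates of a point $p$ are
$z_p,w_p,u_p$. Lipschitz constants refer to the maximum norm. A
\textit{horizontal graph} is a set $\{w=\varphi(z,u)\}$, where $\varphi$ is
holomorphic and $\eps$-Lipschitz on $\Delta(2)^{n-1}$. A \textit{vertical
graph} $\{z=\psi(w,u)\}$ is defined by exchanging $z$ and $w$. Every
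statement below has a counterpart under this exchange, which we use freely.

\begin{lemma}\label{cross}
Let $x$ lie on a horizontal graph $H$, let $y$ lie on a vertical graph $V$,
and put $\delta=|x-y|$. If $|x|+2\delta<2$, then $H\cap V$ contains a point
within distance $2\delta$ of $x$.
\end{lemma}

\begin{proof}
The map $z\mapsto\psi(\varphi(z,u_x),u_x)$ is defined for
$|z-z_x|\le2\delta$. It is a contraction, and its values lie within
$2\eps\delta$ of $z_y$, hence in the same closed disc. Its fixed point gives
the required point.
\end{proof}

\begin{definition}
Suppose that $P(2)\subset\Omega$. A horizontal or vertical graph is called a
\textit{leaf} if it meets $\overline{P(1)}$ and the restriction of $f$ to it
is holomorphic and $1$-Lipschitz. (A graph meeting $\overline{P(1)}$ lies in
$P(2)$.)
\end{definition}

Distinct leaves of the same kind are allowed to intersect.

\begin{proposition}\label{uniform}
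After an affine change of coordinates and the multiplication of $f$ by a
positive constant, we have $0\in S$, $P(2)\subset\Omega$, and the following.
\begin{enumerate}
\item The set of horizontal leaves is compact for the locally uniform
convergence of their defining functions, and so is the set of vertical
leaves.
\item Each point of $S\cap P(1)$ lies on a horizontal leaf and on a vertical
leaf.
\item $|f(p)-f(q)|\le5|p-q|$ for $p,q\in S\cap P(1)$ with $|p-q|\le1/2$.
\item $S\cap P(1)$ has empty interior.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $p\in S$ there are a linear coordinate system with matrix over
$\mathbb{Q}[i]$ and an integer $j\ge1$ with the following property. The two
germs at $p$ are represented in $\Omega$ by the graphs $w=\varphi_p(z,u)$
and $z=\psi_p(w,u)$ of $\eps$-Lipschitz holomorphic functions on the
polydiscs of radius $1/j$ about the projections of $p$, and $f$ is
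holomorphic and $j$-Lipschitz on these graphs. There are countably many
choices. By Baire's theorem, one choice serves for all points of a set
$E\subset S$ which is dense in a nonempty relatively open subset of $S$.

After translating, dilating, shrinking $E$ and rescaling $f$, we may assume
that $0\in S$, that $P(2)\subset\Omega$, that $E$ is a dense subset of
$S\cap P(2)$, and that each $p\in E$ lies on a horizontal graph
$H_p\subset\Omega$ and a vertical graph $V_p\subset\Omega$ on which $f$ is
holomorphic and $1$-Lipschitz.

We first show that
\begin{equation}\label{e:cont}
p_k\in E,\quad p_k\to q\in P(2)\quad\Longrightarrow\quad f(p_k)\to f(q).
\end{equation}
Let $M$ be one of the given germs at $q$. The hyperplane $T_qM$ contains a
vector $\xi=(\xi_1,\xi_2,0)$ with $|\xi|=1$, and by symmetry we may assume
$|\xi_2|=1$. Choose a holomorphic disc $\gamma(t)=(z(t),w(t),u(t))$ in $M$
with $\gamma(0)=q$ and $\gamma'(0)=\xi$. Put
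$h_k(t)=w(t)-\varphi_{p_k}(z(t),u(t))$. Then $h_k(0)\to0$, and
\[
|h_k(t)-h_k(0)-t\xi_2|\le\eps|t|+O(|t|^2)\le|t|/2
\]
on a disc about $0$ independent of $k$. By Rouch\'e's theorem, for large $k$
there are zeros $t_k$ of $h_k$ with $t_k\to0$. Now
$f(\gamma(t_k))\to f(q)$, because $f$ is holomorphic along $M$. Also
$f(\gamma(t_k))-f(p_k)\to0$, because $\gamma(t_k)\in H_{p_k}$. This proves
\eqref{e:cont}.

(1) By Montel's theorem, any sequence of horizontal leaves has a subsequence
$H_k$ converging to a horizontal graph $H$ that meets $\overline{P(1)}$. Let
$x\in H$, and let $x_k\in H_k$ have the same coordinates $(z,u)$ as $x$. We
claim that $f(x_k)\to f(x)$. This is clear if $x\notin S$. If $x\in S$, take
$p_k\in E$ tending to $x$. Lemma \ref{cross} gives points
$y_k\in H_k\cap V_{p_k}$ tending to $x$, so that
\[
|f(x_k)-f(p_k)|\le|x_k-y_k|+|y_k-p_k|\to0 .
\]
The claim follows from \eqref{e:cont}. Hence $f|_H$ is a pointwise limit of
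$1$-Lipschitz holomorphic functions of $(z,u)$, and $H$ is a leaf.

(2) This follows from (1) and the density of $E$.

(3) By Lemma \ref{cross}, a horizontal leaf through $p$ meets a vertical
leaf through $q$ at a point within $2|p-q|$ of $p$ and within $3|p-q|$ of
$q$.

(4) Suppose that $S\cap P(1)$ contains a nonempty open set. There $f$ is
locally Lipschitz by (3), hence real differentiable almost everywhere. By
(2), the differential is complex linear on two distinct complex hyperplanes,
so it is complex linear. Thus $\bar\partial f=0$ in the sense of
distributions, and $f$ is holomorphic on the open set. This contradicts the
definition of $S$.
\end{proof}

\section{Analysis with interpolation polynomials}\label{s:interp}

In Sections \ref{s:interp}--\ref{s:two} we have $n=2$, and the normalization
of Proposition \ref{uniform} is in force.

\subsection{Lagrange polynomials along leaves}
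Let $H_j=\{w=\varphi_j(z)\}$, $1\le j\le k$, be distinct horizontal leaves.
Put $\Pi(z,w)=\prod_j(w-\varphi_j(z))$. The \textit{Lagrange polynomial} of
these leaves is
\begin{equation}\label{e:lagrange}
L(z,w)=\sum_{j=1}^k f(z,\varphi_j(z))\prod_{i\ne j}
\frac{w-\varphi_i(z)}{\varphi_j(z)-\varphi_i(z)} .
\end{equation}
It is a polynomial in $w$ whose coefficients are meromorphic on $\Delta(2)$.

Suppose that $\{z_0\}\times\overline{\Delta(c;4\rho)}\subset\Omega\setminus
S$ and that $|\varphi_j(z_0)-c|\le\rho$ for all $j$. For $z\neq z_0$ near
$z_0$ and $|w-c|<4\rho$, the residue theorem gives Hermite's formula
\[
f(z,w)-L(z,w)=\frac1{2\pi i}\int_{|\tau-c|=4\rho}
\frac{\Pi(z,w)}{\Pi(z,\tau)}\,\frac{f(z,\tau)}{\tau-w}\,d\tau .
\]
Hence $L$ has no pole at $z_0$, and
\begin{equation}\label{e:hermite}
|f(z_0,w)-L(z_0,w)|\le2\Big(\frac23\Big)^k
\max_{|\tau-c|=4\rho}|f(z_0,\tau)|
\qquad\text{for }|w-c|\le\rho .
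\end{equation}

\subsection{Collisions on the singular set}

\begin{definition}
A point $q\in S\cap P(1)$ is a \textit{vertical cone point} if, in some
neighborhood of $q$, the set $S$ is contained in the cone
$\{|z-z_q|\le\eps|w-w_q|\}$.
\end{definition}

\begin{lemma}\label{collision}
Let $z_0\in\Delta(2)$. Suppose that every point of $S\cap\{z=z_0\}$ lying on
at least two of the leaves $H_j$ belongs to $P(1)$ and is not a vertical
cone point. Then $L$ has no pole at $z_0$.
\end{lemma}

\begin{proof}
We claim that near each of the points $q=(z_0,\varphi_j(z_0))$ there is a
holomorphic function $\Phi$ of two variables which equals $f$ on all the
$H_j$ through $q$. Granting this, for $z$ near $z_0$ we have
\[
L(z,w)=\frac1{2\pi i}\int\frac{\Phi(z,\tau)}{\Pi(z,\tau)}\,
\frac{\Pi(z,\tau)-\Pi(z,w)}{\tau-w}\,d\tau ,
\]
the integral being taken over small circles about the distinct values
$\varphi_j(z_0)$. The right side is holomorphic at $z_0$, which proves the
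lemma.

The claim is trivial if $q\notin S$, or if only one of the leaves passes
through $q$. In the remaining case there are points $p_\nu\in S\cap P(1)$
tending to $q$ outside the cone at $q$. Let $V_\nu$ be a vertical leaf
through $p_\nu$. Since it is an $\eps$-Lipschitz graph, $q\notin V_\nu$.

We add the leaves through $q$ one at a time. Let $H_1,\dots,H_m$ pass
through $q$, and suppose that $\Phi=f$ on $H_1,\dots,H_{m-1}$ near $q$. Put
\[
\Pi_0=\prod_{j<m}(w-\varphi_j(z)),\qquad g=\frac{f-\Phi}{\Pi_0}.
\]
Choose $\rho$ so small that, on a neighborhood of
$\overline{P(q;\rho)}\subset P(1)$, the function $\Phi$ has the stated
properties and no two of $H_1,\dots,H_m$ meet except at $q$. For large
$\nu$, the disc $D_\nu=V_\nu\cap\{|w-w_q|\le\rho\}$ lies in
$\overline{P(q;\rho)}$.

The zeros of $\Pi_0$ on $D_\nu$ are simple, because $V_\nu$ is transversal
to each $H_j$ and misses $q$. The function $f-\Phi$ is holomorphic on
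$D_\nu$ and vanishes at these zeros. So $g$ is holomorphic on $D_\nu$. On
the boundary of $D_\nu$ we have $|\Pi_0|\ge(\rho/2)^{m-1}$, while $f-\Phi$
is bounded independently of $\nu$ by Proposition \ref{uniform}(3). By the
maximum principle, $g$ is bounded on $D_\nu$ independently of $\nu$.

By Lemma \ref{cross}, $D_\nu$ meets $H_m$ at a point $y_\nu\ne q$, and
$y_\nu\to q$. Thus the meromorphic function $G(z)=g(z,\varphi_m(z))$ is
bounded along a sequence tending to $z_0$, and has no pole there. The
holomorphic function $\Phi+G\,\Pi_0$ equals $f$ on $H_1,\dots,H_m$ near $q$.
\end{proof}

\begin{lemma}\label{ring}
Let $D\Subset\Delta(2)$ be a disc, let $\varphi$ be holomorphic near
$\overline D$, and let $\rho>0$. Suppose that
\[
\{z\in\partial D,\ |w-\varphi(z)|\le4\rho\}\subset\Omega\setminus S .
\]
Let $\cF$ be the set of horizontal leaves $\{w=\tilde\varphi(z)\}$ with
$|\tilde\varphi-\varphi|<\rho$ on $\overline D$. Suppose that there are
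distinct $H_1,H_2,\ldots\in\cF$ such that, for each $k$, the Lagrange
polynomial $L_k$ of $H_1,\dots,H_k$ has no pole in $D$. Then there is a
holomorphic function $F$ on $W=\{z\in D,\ |w-\varphi(z)|<\rho\}$ such that
$F=f$ on $H\cap W$ for every $H\in\cF$.
\end{lemma}

\begin{proof}
By \eqref{e:hermite}, the $L_k$ have no poles on $\partial D$ and converge
to $f$ uniformly on $\{z\in\partial D,\ |w-\varphi(z)|\le\rho\}$. The
maximum principle on the graphs $w=\varphi(z)+\tau$, $|\tau|\le\rho$, shows
that they converge uniformly on $W$. Call the limit $F$. The maximum
principle for $L_k-f$ on $H\in\cF$ gives $F=f$ on $H\cap W$.
\end{proof}

\section{Geometry of the singular set}\label{s:singular}

A \textit{portion} of $S$ is a nonempty set $S\cap U$ with $U\subset P(1)$
open. We shall use the following uniqueness principle.

\begin{itemize}
\item[(U)] Let $Z\subset\Delta(2)$ be an open disc, $K$ a closed disc, and
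$g$ a holomorphic function on a connected open set containing $Z\times K$.
Suppose that infinitely many horizontal leaves have their parts over $Z$
contained in $(Z\times K)\cap\{g=0\}$. Then $g\equiv0$.
\end{itemize}

Indeed, take a sequence of distinct such leaves. Over all but countably many
$z\in Z$ they pass through distinct points, so $g(z,\cdot)$ has infinitely
many zeros in $K$.

\subsection{Cone points}

\begin{lemma}\label{cone}
Let $q$ be a vertical cone point, and let $t>0$ be sufficiently small. Then
infinitely many horizontal leaves meet $P(q;t/8)$. Moreover, there is a
holomorphic function $F$ on $W=\Delta(z_q;t)\times\Delta(w_q;t/4)$ with
$F=f$ on $H\cap W$ for every such leaf $H$.
\end{lemma}

\begin{proof}
The point $q$ is not isolated in $S$. Otherwise $f$ would extend
holomorphically from a punctured neighborhood of $q$, and the extension
would take the value $f(q)$ at $q$ because $f$ is continuous on a leaf
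through $q$.

Use coordinates centered at $q$, and let $C=\{|z|\le\eps|w|\}$. Take $t$ so
small that $\overline{P(q;t)}$ lies in the original unit bidisc and
$S\cap\overline{P(q;t)}\subset C$. We apply Lemma \ref{ring} with
$D=\Delta(t)$, $\varphi=0$ and $\rho=t/4$. The set $\{|z|=t,\ |w|\le t\}$
misses $S$. A horizontal leaf meeting $P(q;t/8)$ satisfies $|w|\le t/5$ over
$\overline D$, so it belongs to $\cF$.

Let $H=\{w=\tilde\varphi(z)\}$ be a horizontal leaf through a point
$p\in C\setminus\{0\}$. Then $0\notin H$, since otherwise
$|w_p|\le\eps|z_p|\le\eps^2|w_p|$. Each $x\in H\cap C$ satisfies
\[
|x|=|w_x|\le|\tilde\varphi(0)|+\eps^2|x|\le(1+\eps)|p|+\eps^2|x|,
\]
so $|x|\le2|p|$. We can therefore choose inductively points
$p_k\in S\cap P(q;t/8)$, $p_k\neq0$, and horizontal leaves $H_k\ni p_k$,
with $p_k$ so close to $0$ that $H_k\cap C$ misses $H_1,\dots,H_{k-1}$.
These leaves are distinct, and no two of them meet at a point of $S$ over
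$D$. By Lemma \ref{collision} their Lagrange polynomials have no poles in
$D$, and Lemma \ref{ring} applies.
\end{proof}

\begin{lemma}\label{finite}
No portion of $S$ is contained in a finite union of leaves.
\end{lemma}

\begin{proof}
Otherwise, since leaves are closed in $P(2)$, a smaller portion lies in a
single leaf $V$. We may assume that $V$ is vertical. A point $q$ of this
portion is a vertical cone point. Take $t,W,F$ as in Lemma \ref{cone}, with
$S\cap W\subset V$. The function $f-F$ is holomorphic on the connected set
$W\setminus V$. It vanishes there by (U), applied with
$Z=\Delta(z_q+t/2;t/4)$ and $K=\overline{\Delta(w_q;t/5)}$. By continuity it
vanishes on $W\setminus S$. It also vanishes on $S\cap P(q;t/8)$, since each
point of this set lies on a horizontal leaf. Hence $f=F$ near $q$, which
contradicts $q\in S$.
\end{proof}

\subsection{Identification of an extension with $f$}
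The complement of $S$ may have infinitely many components near a given
point, and an extension from one of them has no obvious relation to $f$ on
the others. The next proposition deals with this.

\begin{proposition}\label{glue}
Let $F$ be holomorphic on an open set $U\subset P(1)$. Suppose that each
$p\in S\cap U$ lies on a horizontal leaf $H_p$ such that $f=F$ on a
neighborhood of $p$ in $H_p$. Then $S\cap U=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $q\in S\cap U$. Choose $t$ with $W:=P(q;t)\subset U$, and put
$S'=S\cap P(q;t/2)$ and $g=f-F$. A leaf through a point of $S'$ meets $W$ in
a graph over a disc. Call such a leaf \textit{null} if $g$ vanishes on this
intersection. Every $H_p$ with $p\in S'$ is null, and in particular $g=0$ on
$S'$.

For $j\ge1$ let
\[
N_j=\{p\in S'\colon p\in H_{p'}\text{ for all }p'\in S'\text{ with }
|p'-p|<1/j\}.
\]
If $N_j$ were dense in a portion $O\subset S'$ of diameter less than $1/j$,
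then for any $p'\in O$ the leaf $H_{p'}$ would contain $N_j\cap O$, and
hence $O$. This is excluded by Lemma \ref{finite}. By Baire's theorem,
$S'':=S'\setminus\bigcup_jN_j$ is dense in $S'$.

Let $p\in S''$ and let $V$ be a vertical leaf through $p$. There are
$p_\nu\in S'$ tending to $p$ with $p\notin H_{p_\nu}$. By Lemma \ref{cross},
the leaves $H_{p_\nu}$ meet $V$ at points which tend to $p$ and differ from
$p$. As $g$ vanishes at these points, $V$ is null. Thus each point of $S''$
lies on null leaves of both kinds.

Now let $x\in P(q;t/8)\setminus S$. Let $p_0$ be a point of $S$ nearest to
$x$ in the Euclidean norm, and put $d=\|x-p_0\|\le\sqrt2\,t/8$. The closure
of $B(x;d)$ lies in $P(q;t/2)$. So $p_0\in S'$, and $g$ is holomorphic on
$B(x;d)$. Since null leaves of both kinds are available, we may assume
$|w_x-w_{p_0}|\le d/\sqrt2$. A horizontal leaf through a point of
$P(p_0;\eps d)$ then satisfies
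\[
|w-w_x|\le d/\sqrt2+3\eps d<3d/4\qquad\text{over }Z:=\Delta(z_x;d/10),
\]
and $Z\times\overline{\Delta(w_x;3d/4)}\subset B(x;d)$. Infinitely many of
these leaves are null, by Lemma \ref{finite} and the density of $S''$. By
(U), $g\equiv0$ on $B(x;d)$, so $g(x)=0$.

We have shown that $f=F$ on $P(q;t/8)$, which contradicts $q\in S$.
\end{proof}

\begin{corollary}\label{nopoles}
There are no vertical cone points. Consequently, the Lagrange polynomial of
any distinct horizontal leaves has no pole at $z_0$, provided that their
points over $z_0$ lie in $P(1)$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{cone} and Proposition
\ref{glue} with $U=P(q;t/8)$. The second then follows from Lemma
\ref{collision}.
\end{proof}

\subsection{Circles in a leaf}

\begin{proposition}\label{circles}
Each $q\in S\cap P(1/2)$ lies on a horizontal leaf $H$ such that $H\cap S$
contains a point with $|z-z_q|=t$ for every $t\in(0,1/4)$. Likewise, it lies
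on a vertical leaf $V$ such that $V\cap S$ contains a point with $|w-w_q|=t$
for every $t\in(0,1/4)$.
\end{proposition}

\begin{proof}
Let $K$ be the closure of $S\cap P(1/2)$. Let $\cX$ be the space of pairs
$(p,H)$, where $H$ is a horizontal leaf and $p\in K\cap H$. By Proposition
\ref{uniform}, $\cX$ is compact and projects onto $K$. By Zorn's lemma there
is a minimal closed set $\cX_0\subset\cX$ which projects onto $K$. Choose
$H=\{w=\varphi(z)\}$ with $(q,H)\in\cX_0$.

Suppose that $H$ misses $S$ over the boundary of $D=\Delta(z_q;t)$ for some
$t\in(0,1/4)$. For small $\rho>0$, the set
$\{z\in\overline D,\ |w-\varphi(z)|\le4\rho\}$ lies in $P(1)$, and its part
over $\partial D$ misses $S$. Define $\cF$ and $W$ as in Lemma \ref{ring}.
The set
\[
O=\{(p,H')\in\cX_0\colon z_p\in D,\ H'\in\cF\}
\]
is nonempty and open in $\cX_0$. By minimality, the projection of
$\cX_0\setminus O$ is a proper closed subset of $K$, so it misses a portion
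$S\cap U$ with $U\subset P(1/2)$. Each point of this portion belongs to $W$
and lies on a leaf of $\cF$.

By Lemma \ref{finite}, $\cF$ is infinite. By Corollary \ref{nopoles} and
Lemma \ref{ring}, there is a holomorphic function on $W$ which equals $f$ on
every leaf of $\cF$. This contradicts Proposition \ref{glue}, applied on
$U\cap W$.
\end{proof}

\section{Case of dimension two---Proof of Theorem \ref{main2}}\label{s:two}

To bound the denominators in \eqref{e:lagrange} we use a standard minimum
modulus estimate.

\begin{lemma}\label{minmod}
There is an absolute constant $C_1$ with the following property. If $h$ is
holomorphic on $\Delta(1)$, $|h|\le1$, $|z_0|\le1/8$ and $h(z_0)\ne0$, then
\[
\int_{1/8}^{1/4}\max_{|z|=\rho}\log\frac1{|h(z)|}\,d\rho
\le C_1\log\frac1{|h(z_0)|}.
\]
\end{lemma}

\begin{proof}
By the Blaschke factorization, $-\log|h|$ is the sum of a nonnegative
harmonic function and of the Green functions
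$G_a(z)=\log|(1-\bar az)/(z-a)|$ at the zeros $a$ of $h$. It suffices to
prove the inequality for each summand. For the harmonic function, and for
$G_a$ with $|a|\ge1/2$, use Harnack's inequality in $\Delta(1/2)$. If
$|a|<1/2$, then $G_a(z_0)\ge\log(3/2)$, while
$G_a(z)\le\log\big(2/\big|\rho-|a|\big|\big)$ on $|z|=\rho$. The integral of
the last expression is bounded independently of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We continue to assume $S\neq\emptyset$.

\medskip
\textit{A touching ball.} By Proposition \ref{uniform}(4), there is
$x\notin S$ with $\|x\|<1/4$. Let $q$ be a point of $S$ nearest to $x$ in
the Euclidean norm. Since $0\in S$, we have $\|x-q\|<1/4$ and $q\in P(1/2)$.
From now on we use coordinates centered at $q$, in which $x=(a,b)$. After
exchanging and rotating the coordinates, we may assume $a\ge|b|$, so that
$0<a<1/4$. Put $s_0=a/2$. If $0<s\le s_0$ and $|w|\le s/2$, then
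\[
\|(s,w)-(a,b)\|^2-\|(a,b)\|^2\le\tfrac54s^2-as<0 .
\]
Therefore
\begin{equation}\label{e:free}
\{s\}\times\overline{\Delta(s/2)}\subset\Omega\setminus S
\qquad(0<s\le s_0).
\end{equation}

Let $0<r<s_0/100$; this number will be fixed below. By Proposition
\ref{circles}, one vertical leaf through $q$ contains points
$(z_t,w_t)\in S$ with $|w_t|=t$, for all $0<t\le r$. Note that
$|z_t|\le\eps t$. Choose a horizontal leaf $\{w=\varphi_t(z)\}$ through
$(z_t,w_t)$. On $\Delta(1)$ we have
\begin{equation}\label{e:size}
|\varphi_t(z)|\le2r+\eps|z|\le1/4 .
\end{equation}
Since $|z_t-z_{t'}|\le\eps|w_t-w_{t'}|$, we also have
\begin{equation}\label{e:sep}
|\varphi_t(z_t)-\varphi_{t'}(z_t)|\ge|w_t-w_{t'}|-\eps|z_t-z_{t'}|
\ge\tfrac12|t-t'| .
\end{equation}
By Proposition \ref{uniform}(3), $|f|$ is bounded on all these leaves by one
constant $M$.

\medskip
\textit{Choice of the nodes.} Given $k\ge1$, let $t_i=ir/(2k)$ for
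$1\le i\le2k$. For $i\ne j$ put
\[
m_{ij}(\rho)=\max_{|z|=\rho}\log\frac1{|\varphi_{t_i}(z)-\varphi_{t_j}(z)|}
\ge0 .
\]
By Lemma \ref{minmod}, \eqref{e:sep} and the inequality
$(2k)!\ge(2k/e)^{2k}$, for each $i$ we have
\[
\sum_{j\ne i}\int_{1/8}^{1/4}m_{ij}\,d\rho
\le2C_1\sum_{l=1}^{2k}\log\frac{4k}{rl}
\le4C_1k\log\frac{2e}r\le8C_1k\log\frac1r .
\]
Put $C_2=128C_1$. Summing over $i$, we find $\rho_k\in[1/8,1/4]$ with
$\sum_i\sum_{j\ne i}m_{ij}(\rho_k)\le C_2k^2\log(1/r)$. Hence at least $k$
of the $2k$ indices $i$ satisfy
\[
\sum_{j\ne i}m_{ij}(\rho_k)\le C_2k\log(1/r).
\]
Select $k$ such indices, and let $L_k$ be the Lagrange polynomial of the
corresponding leaves. (The selections for different $k$ need not be
related.) Since all $m_{ij}$ are nonnegative, \eqref{e:lagrange} and
\eqref{e:size} give $|L_k|\le kMr^{-C_2k}$ for $|z|=\rho_k$, $|w|\le1/2$.

Over $|z|\le1/4$ the leaves lie in the original unit bidisc, so $L_k$ has no
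poles there by Corollary \ref{nopoles}. The maximum principle yields
\begin{equation}\label{e:upper}
|L_k(z,w)|\le kMr^{-C_2k}\qquad(|z|\le1/8,\ |w|\le1/2).
\end{equation}

\medskip
\textit{Convergence.} Let $I=[32r,s_0]$. For $s\in I$ we have
$|\varphi_t(s)|\le s/8$ by \eqref{e:size}. By \eqref{e:free}, we may apply
\eqref{e:hermite} with $c=0$ and $\rho=s/8\ge4r$. As $f$ is bounded on the
compact set $\{s\in I,\ |w|\le s/2\}\subset\Omega\setminus S$, we get
\begin{equation}\label{e:segment}
|f(s,w)-L_k(s,w)|\le M_re^{-\theta k}\qquad(s\in I,\ |w|\le4r),
\end{equation}
where $\theta=\log(3/2)$ and $M_r$ is independent of $k$.

Fix $w$ with $|w|\le4r$, and consider the subharmonic function
\[
v_k(z)=\log|L_{k+1}(z,w)-L_k(z,w)| .
\]
Put $C_3=C_2+1$. By \eqref{e:upper} and \eqref{e:segment}, there is a
constant $A$, independent of $k$ and $w$, such that
\[
v_k\le A-\theta k\ \text{ on }I,\qquad
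v_k\le A-\theta k+C_3k\log(1/r)\ \text{ on }\overline{\Delta(s_0)} .
\]
Using the principal branch of the root, define
\[
\eta(z)=\operatorname{Re}\Big(\frac{32r-z}{s_0}\Big)^{1/4}.
\]
This function is continuous and nonnegative on $\overline{\Delta(s_0)}$, and
harmonic on $\Delta(s_0)\setminus I$. On $|z|=s_0$ it is at least
$2^{-1/4}\cos(\pi/4)>1/2$. The maximum principle on $\Delta(s_0)\setminus I$
gives
\[
v_k\le A-\theta k+2C_3k\log(1/r)\,\eta\quad\text{on }\overline{\Delta(s_0)}.
\]
For $|z|\le64r$ we have $\eta(z)\le(96r/s_0)^{1/4}$. The constants $C_3$ and
$s_0$ do not depend on $r$, so we can fix $r$ with
\[
2C_3\log(1/r)\,(96r/s_0)^{1/4}\le\theta/2 .
\]
Then $|L_{k+1}-L_k|\le e^{A-\theta k/2}$ on $W=\Delta(64r)\times\Delta(4r)$.
Thus $L_k$ converges on $W$ to a holomorphic function $F$. By
\eqref{e:segment}, $F=f$ on $(32r,64r)\times\Delta(4r)$.

\medskip
\textit{Conclusion.} Let $H$ be any horizontal leaf meeting $P(q;r)$. Over
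$\Delta(64r)$ it satisfies $|w|\le r+65\eps r<4r$, so this part of $H$ lies
in $W$. On it, $f-F$ is holomorphic and vanishes over the interval
$(32r,64r)$, hence identically. By Proposition \ref{glue},
$S\cap P(q;r)=\emptyset$. This contradicts $q\in S$.
\end{proof}

\section{Cases in all dimensions}\label{s:all}

\subsection{Two hypersurfaces}

\begin{proof}[Proof of Theorem \ref{mainn}]
Let $n\ge3$, suppose that $S\ne\emptyset$, and normalize as in Proposition
\ref{uniform}. For $u_0,c\in\CC^{n-2}$ with $|c|\le1$, consider the plane
\[
\Lambda=\{(z,w,u_0+wc)\colon z,w\in\CC\}.
\]
Let $p\in\Lambda\cap S\cap P(1)$. A horizontal and a vertical leaf through
$p$ meet $\Lambda$ in the zero sets of
\[
w-\varphi(z,u_0+wc)\qquad\text{and}\qquad z-\psi(w,u_0+wc).
\]
The differentials of these functions are within $\eps$ of $dw$ and $dz$,
respectively. So the zero sets are smooth curves, transversal at $p$, along
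which $f$ is holomorphic. At the points of $\Lambda\cap P(1)$ outside $S$,
any two transversal lines will do. By Theorem \ref{main2}, $f$ is
holomorphic on $\Lambda\cap P(1)$.

Let $e_1,\dots,e_n$ be the standard basis. Every line parallel to one of the
vectors $e_1,e_2,e_2+e_3,\dots,e_2+e_n$ lies in such a plane. By Theorem
\ref{Hartogs}, $f$ is holomorphic on $P(1)$. This contradicts $0\in S$.
\end{proof}

\subsection{Continuous functions and $n$ discs}

\begin{proof}[Proof of Theorem \ref{cont}]
Wherever $f$ is real differentiable, the hypothesis makes its differential
complex linear. Hence $f$ is holomorphic on every open set on which it is
Lipschitz. Define $S$ as before, and suppose that $S\neq\emptyset$. We shall
find a point of $S$ near which $f$ is Lipschitz.

For $j\ge2$, let $E_j$ be the set of points $p$ with
$B(p;3/j)\subset\Omega$ and the following property: for every
$y\in B(p;1/j)$ there is a point $p'$ such that
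\begin{equation}\label{e:descent}
\|p'-y\|\le(1-1/j)\|p-y\|,\qquad|f(p')-f(p)|\le j\|p-y\| .
\end{equation}
Since $f$ is continuous, $E_j$ is closed.

Every $p\in\Omega$ belongs to some $E_j$. To see this, normalize the vectors
$v_i=\gamma_i'(0)$ to have length one. There is $\alpha\in(0,1]$ such that,
for every $y$, one of the Hermitian products $\zeta_i=\langle y-p,v_i\rangle$
has modulus at least $\alpha\|y-p\|$. For this $i$, put
$p'=\gamma_i(\zeta_i)$. As $y\to p$,
\[
\|p'-y\|\le\big(\sqrt{1-\alpha^2}+o(1)\big)\|y-p\|,\qquad
f(p')-f(p)=O(\|y-p\|).
\]

By Baire's theorem there are $j$, a point $q\in S$ and $r<1/(2j)$ such that
$S\cap B(q;3r)\subset E_j$. Note that $\overline{B(q;3r)}\subset\Omega$. If
$S$ has interior points, we can also arrange that $B(q;3r)\subset S$.

In that case let $x,y\in B(q;r)$. Starting from $x$ and iterating
\eqref{e:descent}, we get a sequence in $B(q;3r)$ converging to $y$. Summing
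the increments of $f$ gives $|f(x)-f(y)|\le j^2\|x-y\|$.

Suppose now that $S$ has no interior points. Fix $x\in B(q;r)\setminus S$,
and put $B=B(x;2r)$. Let $Q$ be the maximum of
\[
\frac{|f(y)-f(x)|}{\|y-x\|}
\]
over the compact set $\partial B\cup(S\cap\overline B)$. For a unit vector
$v$, the function $\zeta\mapsto(f(x+\zeta v)-f(x))/\zeta$ is continuous for
$|\zeta|\le2r$, and holomorphic where $x+\zeta v\notin S$. By the maximum
principle, $|f(y)-f(x)|\le Q\|y-x\|$ on all of $\overline B$.

If $Q$ is attained on $\partial B$, then $Q\le r^{-1}\sup_{B(q;3r)}|f|$. If
it is attained at $p\in S$, then \eqref{e:descent} with $y=x$ gives
$Q\le j+(1-1/j)Q$, that is, $Q\le j^2$. These bounds do not depend on $x$,
which ranges over a dense subset of $B(q;r)$.

In both cases $f$ is Lipschitz on $B(q;r)$, which contradicts $q\in S$.
\end{proof}

\section{Examples---Proof of Proposition \ref{sharp}}\label{s:examples}

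\subsection{Tangent curves}
Let $f$ be the characteristic function of the open unit ball of $\CC^2$. It
is locally constant off the unit sphere. For $|c|\le1/2$, the curve
$z=1+cw^2$ passes through $(1,0)$ and satisfies $|z|^2+|w|^2\ge1$, so $f$
vanishes on it. Unitary invariance gives such curves at every point of the
sphere. This proves (1).

\subsection{Lines in dimension at least three}
Let $n\ge3$, and well-order $\CC^n$ as $(p_\alpha)_{\alpha<\mathfrak c}$,
where $\mathfrak c$ is the cardinal of the continuum. We choose complex
lines by transfinite induction and label each by $0$ or $1$, in such a way
that intersecting lines have the same label. Begin with two disjoint lines
having different labels.

At stage $\alpha$, fewer than $\mathfrak c$ lines have been chosen. Each of
those which miss $p_\alpha$ spans with $p_\alpha$ an affine plane. The
directions of this plane form a proper subspace of $\CC^n$, which contains
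$(1,t,\dots,t^{n-1})$ for only finitely many $t$. So there are $n$ distinct
values of $t$ for which the line through $p_\alpha$ with this direction is
new and meets the earlier lines at most at $p_\alpha$. These $n$ directions
are linearly independent. Give the new lines the common label of the earlier
lines through $p_\alpha$, or the label $0$ if there are none.

Finally, let $f(p)$ be the common label of the chosen lines through $p$.
This proves (2).

\subsection{A map to the Riemann sphere}
The construction is in the spirit of the pinching examples of \cite{Iv12}.
Put $a_k=2^{-k}$ for $k\ge1$, and for $k\ge0$ put
\[
b_k(z)=\prod_{j=1}^k(1-z/a_j),\qquad r_k=2^{-k}\big/\sup_{\Delta(1)}|b_k| .
\]
Thus $b_0=1$ and $r_0=1$. Choose a finite $r_{k+1}$-dense subset $A_k$ of
$\overline{\Delta(r_k)}$. Let $\mathcal G$ be the family of all functions
$\varphi=\sum_{k\ge0}c_kb_k$ with $c_k\in A_k$. They are holomorphic and
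bounded by $2$ on $\Delta(1)$. Since $\varphi(0)=\sum c_k$, every point of
$\{0\}\times\Delta(1)$ lies on the graph of some $\varphi\in\mathcal G$.

On the other hand, $\varphi(a_k)$ depends only on $c_0,\dots,c_{k-1}$, so it
takes finitely many values. Let $Q_k$ be a nonzero polynomial vanishing at
these values, and set
\[
h_k(z,w)=\frac{z\,Q_k(w)^2}{z-a_k}.
\]
On the line $z=a_k$, we let $h_k$ be $0$ at the zeros of $Q_k$ and $\infty$
elsewhere. Then $h_k$ is holomorphic and finite on the graph of every
$\varphi\in\mathcal G$. Choose $\delta_k>0$ such that
\[
\delta_k|h_k|\le2^{-k}\quad\text{on }
\{|z|<1,\ |z-a_k|\ge a_k/2,\ |w|\le2\}.
\]
By the maximum principle, the same bound holds on all these graphs.

Let $f=\sum_{k\ge1}\delta_kh_k$ on the unit bidisc. It vanishes on $\{z=0\}$
and is holomorphic on the graph of each $\varphi\in\mathcal G$. This gives
two transversal curves at each point of $\{z=0\}$. At a point $(a_k,w_0)$
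with $Q_k(w_0)=0$, $f$ is holomorphic along the germ of every nonvertical
line. Near all other points it is a holomorphic map to $\PP^1$. But its
polar lines $\{z=a_k\}$ accumulate on $\{z=0\}$, so $f$ is not meromorphic
near any point of that line. This proves (3). \hfill$\Box$

\medskip
Our interpolation argument uses that both families have codimension one. We
have not been able to settle the following case.

\begin{question}
For $n\ge3$, does Theorem \ref{mainn} remain true if one of the two
hypersurfaces at each point is replaced by a curve transversal to the other?
\end{question}

\end{document}
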